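\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sk}{\mathsf k}
\newcommand{\sM}{\mathsf M}
\newcommand{\sV}{\mathsf V}
\newcommand{\sD}{\mathsf D}
\newcommand{\fa}{\mathfrak a}
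\newcommand{\fg}{\mathfrak g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dist}{dist}

\title{On stability of moving Abrikosov lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transport current sets the vortex lattice of a type II superconductor in motion. We study the stability of this flux flow state for the Gorkov--Eliashberg--Schmid equations in the plane, under $H^1$ perturbations with no symmetry.

For a triangular lattice that is linearly stable at rest, we prove that one number, computed from the static solution, decides between asymptotic stability and nonlinear instability at small currents. Near the second critical field we verify the hypothesis and evaluate this number. Both signs occur, so an arbitrarily weak current can destroy the stability of the Abrikosov lattice in a clean sample.

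We also construct the moving lattices that branch off the normal state at the critical current. Below two thirds of the second critical field they are unstable for every material and every lattice shape. For the microscopic values of the relaxation constant, the triangular ones are unstable at every field.
\end{abstract}

\section{Introduction}

\subsection{Problem and results}

A current passed through a superconductor in the mixed phase pushes the vortices sideways. Their steady drift, called flux flow, is the source of resistance in this phase. Its standard description is given by the equations of Schmid \cite{Sch} and Gorkov and Eliashberg \cite{GE},
\begin{equation}\label{GES}
\begin{cases}
\chi(\p_t+i\Phi)\Psi=\Delta_A\Psi+\kappa^2(1-|\Psi|^2)\Psi,\\
\sigma(\p_tA+\n\Phi)=-\curl^*\curl A+\Im(\bar\Psi\n_A\Psi)-J,
\end{cases}\qquad x\in\R^2 .
\end{equation}
Here $\n_A=\n-iA$, the constants $\kappa,\chi,\sigma$ are positive, and $J\in\R^2$ is the transport current. As is customary for homogeneous flux flow, the magnetic field of $J$ itself is left out, so that periodic states are possible. We write $b$ for the average magnetic field. The second critical field is $\kappa^2$. Throughout,
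\[
\nu:=\chi/\sigma,\qquad \mu:=2\kappa^2-1 .
\]
Type II means $\mu>0$. The microscopic derivations give $\nu\approx5.79\,\kappa^2$ \cite{Sch} and $\nu=12\kappa^2$ \cite{GE}.

For $J=0$ the equations are a gradient flow, and Abrikosov's lattices \cite{Abr} are static solutions (see \cite{TS} for their construction). Sigal and Tzaneteas \cite{ST} proved their asymptotic stability for $b$ near $\kappa^2$. Their theorem concerns even perturbations and assumes two sign conditions that were checked numerically. In the lowest Landau level approximation, linear stability is studied in \cite{GST,Ch}, and minimality of the triangular lattice has recently been deduced in \cite{DS,Ch} from \cite{OA}.

For $J\ne0$ energy is fed into the system at a constant rate, and minimality says nothing about stability. Moving lattices have been computed formally since the 1960s \cite{Sch,CM,TH,GK,LMR}. Lahiri and Ramaswamy \cite{LR} observed that a drifting crystal is governed at long wavelengths by the dependence of its mobility on strain, and that this dependence can make it unstable. Simha and Ramaswamy \cite{SR} estimated the relevant signs for \eqref{GES} from a pair of vortices at large $\kappa$, and concluded that the moving flux lattice is stable. The classical flux flow instability \cite{LO} is attributed to nonequilibrium quasiparticles, which \eqref{GES} does not contain. We know of no rigorous result on the stability of a moving lattice.

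We prove the following.
\begin{itemize}
\item At any field where the triangular lattice is linearly stable at rest, the sign of one explicit number decides whether a small current leaves it asymptotically stable or makes it nonlinearly unstable.
\item Near the second critical field the hypothesis holds for all type II materials. There are two intervals of $\nu$ with stability, and two in which every small nonzero current gives instability.
\item Near the critical current there is instability at all fields $b<\frac23\kappa^2$, whatever the material and the lattice. For the microscopic values of $\nu$ the triangular lattice is unstable there at all fields $b<\kappa^2$.
\end{itemize}
So the stability found in \cite{SR} is not a general property of \eqref{GES}. Flux flow can break down with neither pinning nor quasiparticle effects.

\subsection{Moving lattices and their mobility}

For $U=(\Psi,A)$ put $\rho=|\Psi|^2$, $B=\curl A$ and $j=\Im(\bar\Psi\n_A\Psi)$. Let $x^\perp=(-x_2,x_1)$, so that $\curl^*=-\n^\perp$. The energy with density $\frac12\big(|\n_A\Psi|^2+B^2+\frac{\kappa^2}2(1-\rho)^2\big)$ has gradient
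\[
\cE'(U)=\big(-\Delta_A\Psi-\kappa^2(1-\rho)\Psi,\ \curl^*B-j\big).
\]
Let $G=\diag(\chi,\sigma)$. The generators of gauge transformations and of covariant translations are
\[
\Gamma_U\gamma=(i\gamma\Psi,\n\gamma),\qquad T_Ue=(e\cdot\n_A\Psi,\,Be^\perp).
\]
In a frame moving with velocity $c$, and with $\hat\phi=\Phi-c\cdot A$, equations \eqref{GES} read
\begin{equation}\label{frame}
\p_tU+\Gamma_U\hat\phi=\cF(U):=T_Uc-G^{-1}\big(\cE'(U)+(0,J)\big).
\end{equation}

A \emph{moving lattice} is a smooth time independent solution $(U,\phi)$ of \eqref{frame}, with $\Psi\not\equiv0$, such that $\phi$ is periodic and $U$ is periodic up to gauge with respect to a lattice $\cL$. We always take one flux quantum per cell. Then the cell has area $2\pi/b$, where $b=\lan B\ran$ and $\lan\cdot\ran$ is the cell average.

Define the drag tensor $\eta$ and the \emph{mobility} $m$ by
\begin{equation}\label{drag}
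e\cdot\eta e=\min_{\gamma\text{ periodic}}\big\lan\chi|e\cdot\n_A\Psi-i\gamma\Psi|^2+\sigma|Be^\perp-\n\gamma|^2\big\ran,\qquad m=b\,\eta^{-1}.
\end{equation}
Note that $\eta\ge\sigma b^2$. The vector $\cE'(U)$ is orthogonal to all $\Gamma_U\gamma$ and $T_Ue$. Pairing \eqref{frame} with these shows that $\phi$ is the minimizer in \eqref{drag} for $e=c$, and that
\begin{equation}\label{ohm}
c=-mJ^\perp .
\end{equation}
In particular $c=0$ if and only if $J=0$, and then $\phi=0$.

\subsection{Finite-energy perturbations}

Sobolev norms of perturbations $w=(\xi,\alpha)$ are defined with the covariant derivative of the given lattice acting on $\xi$. We consider solutions $(U+w,\phi+\varphi)$ of \eqref{frame} with
\[
w\in C_tH^1\cap L^2_tH^2,\qquad \p_tw\in L^2_tL^2,\qquad \varphi\in L^2_tH^1
\]
locally in time. The initial value determines such a solution up to gauge (Subsection \ref{sec:gauge}). Let $d(t)$ be the infimum of $\|U'-U\|_{H^1}$ over all gauge transforms $U'$ of $U+w(t)$.

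\begin{definition}
The lattice is \emph{asymptotically stable} if, for all $w(0)$ small in $H^1$, the solution is global, $d(t)\ls\|w(0)\|_{H^1}$, and $d(t)\to0$ as $t\to\infty$. It is \emph{unstable} if there is $\delta_0>0$ such that $d(t)$ reaches $\delta_0$ for some data that are arbitrarily small in $H^2$.
\end{definition}

As in \cite{ST}, we complexify real-linear operators by treating $\xi$ and $\bar\xi$ as independent. A Bloch wave of momentum $k$ is $e^{ik\cdot x}$ times a gauge-periodic vector, where $k$ lies in the Brillouin zone $\Omega^*$ of the reciprocal lattice $\cL^*$. We write $L_k=e^{-ik\cdot x}Le^{ik\cdot x}$ for the fibers of a gauge-periodic operator $L$.

\begin{definition}\label{def:lin}
Let $U_0$ be a triangular lattice at rest, with isolated zeros and Hessian $L=\cE''(U_0)$. Suppose it is invariant, up to gauge, under the symmetries of the hexagon, where reflections act together with $(\Psi,A)\mapsto(\bar\Psi,-A)$. We call $U_0$ \emph{linearly stable} if
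\begin{itemize}
\item[(S1)] $\Null L_0=\{Te+\Gamma\gamma:\ e\text{ constant},\ \gamma\text{ periodic}\}$;
\item[(S2)] $\lan w,L_kw\ran\gs|k|^2\dist_{L^2}(w,\Ran\Gamma_k)^2$ for all $k\in\Omega^*$.
\end{itemize}
\end{definition}

By (S1), $U_0$ continues to a static solution on $F\cL$ for all matrices $F$ near $I$ (Lemma \ref{lem:exist}). Its mobility has the form
\begin{equation}\label{pq}
m(I+H)=m_0\big[I+p\,(\tr H)I+q\,(H+H^T-(\tr H)I)\big]+O(|H|^2).
\end{equation}
This defines $p$ and $q$, the responses of the mobility to dilation and to shear.

\subsection{Main results}

\begin{theorem}[Small currents]\label{thm:1}
Let $U_0$ be a linearly stable triangular lattice. For small $J$ there is a smooth family of moving lattices $U_J$ through $U_0$, with the same periods and with $c=-m_0J^\perp+O(|J|^2)$. For all sufficiently small $J\ne0$, in any direction, $U_J$ is
\begin{itemize}
\item asymptotically stable if $q(p-q)>0$;
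\item unstable if $q(p-q)<0$.
\end{itemize}
\end{theorem}

For the triangular lattice with cell area $2\pi$, put $M_n=\sum_{l\in\cL^*}(|l|^2/2)^ne^{-|l|^2/2}$. Then $\beta:=M_0=1.1595\ldots$ is Abrikosov's constant, and $M_1=\beta/2$ by Poisson summation. Let
\[
g=1+\mu\beta,\qquad \beta_*=\frac{M_2-\beta}{1-\beta/2}=2.268\ldots,
\]
and let $\nu_-<\nu_+$ be the roots of $(\nu-1)^2=\beta_*\mu\nu$. For $\mu>0$ we have $0<\nu_-<1<g<\nu_+$, because $\beta_*>\beta$.

\begin{theorem}[Stability diagram near the second critical field]\label{thm:2}
Fix $\kappa^2>\frac12$, $\chi$ and $\sigma$. For $b<\kappa^2$ sufficiently close to $\kappa^2$, the triangular Abrikosov lattice is linearly stable. For all sufficiently small $J\neq0$, the lattice $U_J$ is
\begin{itemize}
\item asymptotically stable if $\nu_-<\nu<g$ or $\nu>\nu_+$;
\item unstable if $\nu<\nu_-$ or $g<\nu<\nu_+$.
\end{itemize}
\end{theorem}

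For $\kappa=1$ the three thresholds are about $0.25$, $2.16$ and $4.02$.

The critical speed and the critical current of the normal state are
\[
c_*=\frac2\chi\sqrt{\kappa^2-b},\qquad J_*=\sigma b\,c_* .
\]

\begin{theorem}[Large currents]\label{thm:3}
For every $b\in(0,\kappa^2)$, every lattice shape and every direction of motion, a branch of moving lattices bifurcates from the normal state at $|c|=c_*$, $|J|=J_*$. Its members of sufficiently small amplitude are unstable in each of the following cases:
\begin{itemize}
\item[(a)] $b<\frac23\kappa^2$;
\item[(b)] the lattice is triangular, $\kappa^2>\frac12$ and $\nu\ge4\kappa^2-1$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] Let $\kappa^2>\frac12$ and $\nu>g$, and fix $\iota\in(0,1)$ with
\[
\iota^2>\frac{g(g-1)}{g(g-1)+2(\nu-g)} .
\]
For $b$ sufficiently close to $\kappa^2$, the triangular branch reaches the speed $\iota c_*$, where $|J|=(\iota+o(1))J_*$, and it is unstable there.
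\end{itemize}
\end{theorem}

\begin{remark}
Both microscopic values satisfy $\nu\ge4.6\kappa^2$. Then $(\nu-1)^2>\nu(\nu-2)>\beta_*\mu\nu$, so $\nu>\nu_+$. For these values flux flow is therefore stable at small currents near the second critical field, and unstable near the critical current at every field. For $\kappa=1$ and $\nu=12$, part (c) applies to all $\iota\ge0.34$.
\end{remark}

\subsection{The key ideas of the proofs}

A slow displacement $X$ of the lattice changes the local mobility, and hence the local velocity. The two Goldstone bands are then described by a matrix $i\sV(k)-\sD(k)$, with $\sV$ of order $|J||k|$ and $\sD$ of order $|k|^2$. This is the picture of \cite{LR}, and an instance of Whitham's modulation theory \cite{W}. We derive it from \eqref{GES}. When $q(p-q)>0$, hexagonal symmetry gives $\sV$ and $\sD$ a common symmetrizer. This is why the elastic moduli do not enter the criterion.

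The nonlinear argument uses coordinates that follow the lattice. We take this device from the theory of periodic waves \cite{JNRZ,MR,RW}. The last two papers show that spectral stability implies nonlinear stability for large classes of parabolic systems in the plane. We give a direct proof that handles the gauge group and $H^1$ data.

At large currents the amplitude of $\Psi$ relaxes slowly and couples to long waves of the magnetic field. All parts of Theorem \ref{thm:3} follow from one $2\times2$ system for these two quantities.

\subsection{Possible extensions}

Two questions are left open. First, we do not prove that the triangular lattice at rest is linearly stable at intermediate fields. There Theorem \ref{thm:1} is conditional, while Theorems \ref{thm:2} and \ref{thm:3} have no spectral hypothesis. Second, we do not locate the current at which stability is first lost. The threshold in Theorem \ref{thm:3}(c) is only shown to be sufficient.

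\subsection{Organization of the paper}

Sections \ref{sec:lin} and \ref{sec:nonlin} prove Theorem \ref{thm:1}. Section \ref{sec:small} proves Theorem \ref{thm:3}. Section \ref{sec:mob} proves Theorem \ref{thm:2}, using the estimates on the static Hessian in the two appendices.

\section{The linearized operator and its spectrum}\label{sec:lin}

\subsection{Gauge fixing}\label{sec:gauge}

Fix a moving lattice $(U,\phi)$ and write $\Gamma=\Gamma_U$, $T=T_U$. Then $\Gamma^*w=\Im(\bar\Psi\xi)-\divv\alpha$, and the operator $h:=\Gamma^*G\Gamma=-\sigma\Delta+\chi\rho$ is strictly positive.

Let $K^\circ$ be the derivative of $U'\mapsto\cF(U')-\Gamma_{U'}\phi$ at $U$. Gauge and translation covariance give
\begin{equation}\label{zero}
K^\circ\Gamma=0,\qquad K^\circ Te=\Gamma(e\cdot\n\phi).
\end{equation}
Put $\cG=\sigma^{-2}\Gamma^*G$ and $K=K^\circ-\Gamma\cG$. The principal part of $K$ is $G^{-1}\Delta$, and
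\begin{equation}\label{KG}
K\Gamma=-\sigma^{-2}\Gamma h .
\end{equation}
Hence there is a unique periodic vector field $\vartheta$ such that $W_0e:=Te+\Gamma(\vartheta\cdot e)$ lies in $\Null K_0$ for all $e$. It is characterized by
\begin{equation}\label{GW}
\cG W_0e=e\cdot\n\phi .
\end{equation}

In the gauge $\varphi=\cG w$, equation \eqref{frame} is a semilinear parabolic equation
\begin{equation}\label{fixed}
\p_tw=Kw+N_0(w),
\end{equation}
where $N_0$ consists of terms of the types $w\n w$, $w^2$ and $w^3$. It is locally well posed in $H^1$ and in $H^2$. Any solution is brought to this gauge by the transformation $e^{i\gamma}$ with
\[
\p_t\gamma=\sigma^{-1}(\Delta\gamma+\divv\alpha)+\varphi-\sigma^{-2}\chi\Im\big(e^{i\gamma}\bar\Psi(\Psi+\xi)\big),\qquad\gamma(0)=0 .
\]
This gives uniqueness up to gauge.

\subsection{Deformed coordinates}

Let $X(t,y)$ be a vector field with $|\n X|\le\frac12$, and let $F=I+\n X$. For arbitrary fields $(\Psi',A',\hat\phi)$ define
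\[
\tilde\Psi=\Psi',\qquad\tilde A=F^TA',\qquad\tilde\phi=\hat\phi-\dot X\cdot A',
\]
with the fields on the right evaluated at $x=y+X(t,y)$. The Lie derivative of $U'$ along a vector field $Y$ is $T_{U'}Y+\Gamma_{U'}(Y\cdot A')$. Hence \eqref{frame} is equivalent to
\begin{equation}\label{pull}
\p_t\tilde U+\Gamma_{\tilde U}\tilde\phi=\cF_F(\tilde U)+T_{\tilde U}(F^{-1}\dot X).
\end{equation}
Here $\cF_F$ is $\cF$ written in the coordinates $y$. It is gauge covariant, and its coefficients are smooth functions of $F$ and $\n F$.

With $\tilde U=U+v$ and $\tilde\phi=\phi+\varphi$, equation \eqref{pull} becomes
\begin{equation}\label{mod}
\p_t(v-TX)+\Gamma(\varphi-X\cdot\n\phi)=K^\circ(v-TX)+N(v,\varphi,\n X,\dot X),
\end{equation}
where $N$ collects the terms of order at least two. To identify the terms linear in $X$, note that the pullback of $(U,\phi)$ by any time independent $X$ solves \eqref{pull}. To first order it has $v=TX+\Gamma(X\cdot A)$ and $\varphi=X\cdot\n\phi$. The important point is that $N$ contains only derivatives of $X$.

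\subsection{Existence for small currents}

In the rest of this section $U_0$ is linearly stable.

\begin{lemma}\label{lem:exist}
For $(F,J)$ near $(I,0)$ there is a smooth family of moving lattices through $U_0$ with periods $F\cL$. The mobility $m(F)$ at $J=0$ has the form \eqref{pq}. The velocity is $c(F,J)=-m(F)J^\perp+O(|J|^2)$, and this expansion may be differentiated in $F$.
\end{lemma}

\begin{proof}
We solve $\cF_F(U_0+v)=\Gamma_{U_0+v}\phi$ for $(v,\phi,c)$, with $v$ gauge-periodic and $G$-orthogonal to $\Null L_0$. The derivative at the origin is
\[
(v,\phi,c)\mapsto-G^{-1}Lv+Tc-\Gamma\phi .
\]
The operator $L$ is elliptic on this space of $v$. So by (S1) the derivative is an isomorphism $H^{n+2}\times H^{n+1}\times\R^2\to H^n$. The implicit function theorem gives the family, and \eqref{ohm} gives the velocity.

The solution is locally unique up to gauge and translation. Hence $m(RF)=Rm(F)R^T$ for rotations $R$ near $I$, and $m(RFR^T)=Rm(F)R^T$ for symmetries $R$ of the hexagon. Thus $m(I)=m_0I$, and the derivative of $m$ vanishes on antisymmetric matrices. A tensor of rank four with the symmetry of the hexagon is $O(2)$-invariant. This gives \eqref{pq}.
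\end{proof}

\subsection{The Goldstone bands}

Let $K$ be the operator of $U_J$. At $J=0$ it is self-adjoint in the inner product weighted by $G$, and
\[
-\lan w,GKw\ran=\lan w,Lw\ran+\sigma^{-2}\|\Gamma^*Gw\|^2 .
\]
Split $w$ into $\Gamma\gamma$ and its $G$-orthogonal complement. Then (S1), (S2) and $h>0$ show that, at $J=0$, $-K_k\gs|k|^2$ and $\Null K_0=\Ran W_0$.

So for $|k|\le k_0$ and small $J$, the operator $K_k$ has an isolated spectral subspace of dimension two near $0$. Its Riesz projection $\Pi_k$ is smooth in $(k,J)$, and $\Ran\Pi_0=\Ran W_0$. Put $W_k=\Pi_kW_0$, and define $Z_k$ and the $2\times2$ matrix $\sM_k$ by
\[
\Pi_k=W_kZ_k,\qquad K_kW_k=W_k\sM_k .
\]

\begin{lemma}\label{lem:M}
We have $\sM_k=i\sV_J(k)-\sD(k)+O\big((|k|+|J|)|k|^2\big)$, where $\sV_J$ is real and linear in $k$. In the basis $(k/|k|,k^\perp/|k|)$, in which $c=(c_\parallel,c_\perp)$,
\[
\sV_J(k)=|k|\begin{pmatrix}(p+q)c_\parallel&q\,c_\perp\\(p-q)c_\perp&q\,c_\parallel\end{pmatrix}+O(|J|^2|k|),\qquad
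\sD(k)=|k|^2\begin{pmatrix}d_\parallel&0\\0&d_\perp\end{pmatrix},
\]
with $d_\parallel,d_\perp>0$.
\end{lemma}

\begin{proof}
Since $\sM_0=0$, we may write $\sM_k=i\sV_J(k)+O(|k|^2)$. Fix $e\in\R^2$ and let $Hy=(k\cdot y)e$. The terms of first order in $K(e^{ik\cdot y}W_ke)=e^{ik\cdot y}W_k\sM_ke$ give
\[
K^\circ\big(T(Hy)+w_1\big)=T\sV_J(k)e\mod\Ran\Gamma ,
\]
with $w_1$ gauge-periodic.

On the other hand, the lattices of Lemma \ref{lem:exist} solve \eqref{pull} with $X=(F-I)y+t\,(c(F,J)-c)$. Differentiate in $F$ in the direction $H$, and let $c_H$ be the derivative of the velocity. By \eqref{mod},
\[
K^\circ\big(T(Hy)+w_2\big)=Tc_H\mod\Ran\Gamma ,
\]
with $w_2$ gauge-periodic.

Subtracting, we get $Te'=K^\circ w+\Gamma\gamma$ with $e'=\sV_J(k)e-c_H$ and $w$ gauge-periodic. The function $\gamma$ is periodic, because $\Gamma$ is injective. By \eqref{KG}, $W_0e'\in\Ran K_0$. Since $\Pi_0K_0=0$, it follows that $e'=0$. Lemma \ref{lem:exist} now gives
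\[
\sV_J(k)e=(p-q)(k\cdot e)c+q(k\cdot c)e+q(c\cdot e)k+O(|J|^2|k||e|),
\]
which is the stated matrix.

Define $-\sD$ as the quadratic part of $\sM_k$ at $J=0$. It is real and equivariant under the symmetries of the hexagon, hence under $O(2)$. So it has the stated form. Its entries are positive because $-K_k\gs|k|^2$.
\end{proof}

\begin{proposition}\label{prop:spec}
Let $J\ne0$ be small. If $q(p-q)<0$, then some $K_k$ has an eigenvalue with positive real part. If $q(p-q)>0$, then for some $k_0,\theta>0$ independent of $J$,
\begin{equation}\label{heat}
|e^{t\sM_k}|\ls e^{-\theta|k|^2t}\qquad(|k|\le k_0,\ t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Write $\sV_J(k)=|c||k|(\sV^0+O(|J|))$, where $\sV^0$ is the matrix of Lemma \ref{lem:M} with $c$ replaced by $\hat c=c/|c|$. The discriminant of $\sV^0$ is
\[
p^2\hat c_\parallel^2+4q(p-q)\hat c_\perp^2 .
\]
If $q(p-q)<0$ and $k\perp c$, then $\sV_J(k)$ has a pair of nonreal conjugate eigenvalues. For fixed $J$ and $|k|\to0$, the matrix $\sM_k$ then has an eigenvalue with positive real part.

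If $q(p-q)>0$, then $p\neq0$, and the eigenvalues of $\sV^0$ are real and uniformly separated. Let $S=\diag(|p-q|,|q|)$. The matrix $S\sV^0$ is symmetric, so $S=\sum_iP_i^TSP_i$, where $P_1,P_2$ are the eigenprojections of $\sV^0$. Define $S_J$ by the same sum with the eigenprojections of $\sV_J(k)$. Then $S_J=S+O(|J|)$, and $S_J\sV_J(k)$ is real symmetric. Since $S$ and $\sD$ are both diagonal and positive,
\[
\Re\lan e,S_J\sM_ke\ran=-\lan e,S\sD(k)e\ran+O\big((|k|+|J|)|k|^2|e|^2\big)\le-\theta'|k|^2|e|^2
\]
for $e\in\C^2$ and some $\theta'>0$. This implies \eqref{heat}.
\end{proof}

\section{Asymptotic stability and instability: Proof of Theorem \ref{thm:1}}\label{sec:nonlin}

\subsection{Reparametrization of solutions}

Assume $q(p-q)>0$. Let $\Pi$ be the operator on $L^2(\R^2)$ with fibers $\Pi_k$ for $|k|\le k_0$ and $0$ otherwise. For vector fields $X$ with Fourier support in $\{|k|\le k_0\}$, put
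\[
(\cW X)(y)=\frac1{2\pi}\int e^{ik\cdot y}\,\big(W_k\hat X(k)\big)(y)\,dk .
\]
Then $\Pi=\cW Z$ and $K\cW=\cW\sM$, where $Z$ and $\sM$ have fibers $Z_k$ and $\sM_k$. All these operators preserve reality. Write
\[
\cW X=TX+\Gamma(\vartheta\cdot X)+RX,\qquad \cG\cW X=X\cdot\n\phi+R'X .
\]
The fibers of $R$ and $R'$ are smooth. They vanish at $k=0$, by the definition of $W_0$ and by \eqref{GW}. So Plancherel's theorem gives
\begin{equation}\label{R}
\|RX\|_{H^n}+\|R'X\|_{H^n}\ls_n\|\n X\|_{L^2}.
\end{equation}

Consider the system
\begin{equation}\label{sys}
\dot z=(K-\Pi)z+N,\qquad\dot X=\sM X-Zz,\qquad z(0)=w(0),\quad X(0)=0,
\end{equation}
where $N$ is the nonlinearity of \eqref{mod}, evaluated at
\begin{equation}\label{vphi}
v=z-RX,\qquad\varphi=\cG z-R'X-\vartheta\cdot\dot X .
\end{equation}
A solution of \eqref{sys} gives a solution of \eqref{mod}. Indeed, $w'=z-\cW X$ satisfies $\dot w'=Kw'+N$, while
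\[
v-TX=w'+\Gamma(\vartheta\cdot X),\qquad\varphi-X\cdot\n\phi=\cG w'-\vartheta\cdot\dot X .
\]
Now use \eqref{zero} and $K=K^\circ-\Gamma\cG$.

\subsection{Asymptotic stability}

\paragraph{Linear estimates.} At $J=0$ we have $-\lan z,G(K-\Pi)z\ran\gs\|z\|_{H^1}^2$. For small $J$ this persists for the real part, since $K$ changes by a first order operator of size $O(|J|)$. Thus $K-\Pi$ has domain $H^2$ and generates an exponentially decaying analytic semigroup on $L^2$.

Regard $N$ in \eqref{sys} as a given element of $Y=L^1(\R_+;L^2)\cap L^2(\R_+;L^2)$, and put $E=\|w(0)\|_{H^1}+\|N\|_Y$. Maximal regularity in Hilbert space and Duhamel's formula give
\begin{equation}\label{zest}
\|z\|_{L^\infty H^1}+\|z\|_{L^2H^2}+\|\dot z\|_{L^2L^2}+\|z\|_{L^1L^2}\ls E .
\end{equation}
By \eqref{heat}, $\|e^{t\sM}f\|_{L^\infty L^2}+\|\n e^{t\sM}f\|_{L^2L^2}\ls\|f\|_{L^2}$. Since $Zz\in L^1L^2$, we obtain
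\begin{equation}\label{Xest}
\|X\|_{L^\infty L^2}+\|\n X\|_{L^2L^2}\ls E .
\end{equation}
Estimate \eqref{zest} implies $z(t)\to0$ in $H^1$. Also $X(t)\to0$ in $L^2$, by dominated convergence in Duhamel's formula.

\paragraph{The nonlinearity.} Put $n_i=\|z\|_{H^i}+\|\n X\|_{L^2}$ for $i=1,2$. The Fourier support of $X$ is bounded and $\sM_k=O(|k|)$. So $\n X$, $\dot X$ and all their spatial derivatives are $O(n_1)$ in $L^2\cap L^\infty$. By \eqref{R} and \eqref{vphi},
\[
\|v\|_{H^i}+\|\varphi\|_{H^{i-1}}\ls n_i .
\]
By \eqref{pull}, $N$ is a sum of terms of two kinds, with bounded coefficients.
\begin{itemize}
\item The terms $v^2$, $v\n v$, $\varphi v$ and $v^3$. We bound them using $H^2\subset L^\infty$ and $H^1\subset L^6$, which hold for covariant norms by the diamagnetic inequality.
\item Products of one of $\n X,\n^2X,\dot X$ with another of these, or with $v$, $\n v$ or $\n^2v$. We put the first factor in $L^\infty$.
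\end{itemize}
Hence $\|N\|_{L^2}\ls n_1n_2$ when $n_1$ is small, and the corresponding bilinear bound holds for differences. By \eqref{zest} and \eqref{Xest},
\[
\|n_1n_2\|_{L^1_t\cap L^2_t}\le\|n_2\|_{L^2_t}^2+\|n_1\|_{L^\infty_t}\|n_2\|_{L^2_t}\ls E^2 .
\]
So for small data, the map sending a given $N\in Y$ to the resulting nonlinearity is a contraction of the ball $\|N\|_Y\le\|w(0)\|_{H^1}$. Its fixed point gives a global solution of \eqref{sys}.

\paragraph{Return to the original coordinates.} We have found a solution whose pullback by $y\mapsto y+X$ is $U+v$. It remains to compare $U$ with its own pullback. Let $\gamma_s(y)=\int_0^sX\cdot A(y+s'X)\,ds'$. Then
\begin{align*}
e^{-i\gamma_1}\Psi(y+X)-\Psi(y)&=\int_0^1e^{-i\gamma_s}X\cdot(\n_A\Psi)(y+sX)\,ds,\\
F^TA(y+X)-\n\gamma_1-A(y)&=\int_0^1B(y+sX)(I+s\n X)^TX^\perp ds .
\end{align*}
The same identities hold with upper limit $s$. They show that the right sides are $O(\|X\|_{L^2})$ in the covariant space $H^2$. The scalar potential and the time derivatives are treated in the same way.

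Thus, after a gauge transformation that is trivial at $t=0$, our solution lies in the class of Subsection 1.3, and
\[
d(t)\ls\|v(t)\|_{H^1}+\|X(t)\|_{L^2}.
\]
The right side is $O(\|w(0)\|_{H^1})$ and tends to $0$. This proves the first part of Theorem \ref{thm:1}.

\subsection{Instability}

The second part follows from Proposition \ref{prop:spec} and the next lemma. Its proof is a standard argument (compare \cite[Section 5.1]{H}), supplemented by a check that the growth is not a gauge effect.

\begin{lemma}\label{lem:inst}
Let $U$ be a moving lattice such that the set $\{\Psi\neq0\}$ is connected and dense, or a lattice $U_J$ of Theorem \ref{thm:1} with $J$ small. If some $K_k$ has an eigenvalue with positive real part, then $U$ is unstable.
\end{lemma}

\begin{proof}
The fibers have compact resolvent and are uniformly sectorial. So $\omega:=\max\Re\operatorname{spec}K>0$ is attained at an eigenvalue $\Lambda$, with a smooth Bloch eigenfunction $w_*$. Let $\mathcal O(w)$ be the change in the gauge invariant quantities $(\rho,B,j)$ caused by $w$, and let $\mathcal O'$ be its linear part.

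We claim that $\mathcal O'w_*\ne0$. Suppose not. In the first case of the lemma we then have $\alpha=\n\gamma$, and $\xi=i(\gamma+\theta)\Psi$ on $\{\Psi\ne0\}$ with $\rho\n\theta=0$. So $\theta$ is constant and $w_*\in\Ran\Gamma$. By \eqref{KG} this forces $\Lambda<0$, a contradiction.

In the second case, an unstable eigenfunction has small momentum and lies in $\Ran\Pi_k$. Its density component is therefore close to $e^{ik\cdot x}e\cdot\n\rho$, with $\rho$ the density of $U_0$ and $e\in\C^2$ a unit vector. This is not zero, since $\rho$ is nonconstant and has sixfold symmetry. The claim follows.

Multiply $w_*$ by wide cutoffs and normalize. This gives $w_n$ with
\[
\|w_n\|_{H^2}=1,\qquad\|(K-\Lambda)w_n\|_{H^2}\to0,\qquad\|\mathcal O'w_n\|_{H^{-2}}\ge c_0>0 .
\]
Given $\delta$ and $t_1$, take $n$ large, and let $w(0)$ be the real or the imaginary part of $\delta e^{-\Lambda t_1}w_n$. For one of the two choices,
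\[
\|e^{tK}w(0)\|_{H^2}\le2\delta e^{\omega(t-t_1)}\quad(t\le t_1),\qquad\|\mathcal O'e^{t_1K}w(0)\|_{H^{-2}}\ge c_0\delta/4 .
\]

In \eqref{fixed} we have $\|N_0(w)\|_{H^1}\ls\|w\|_{H^2}^2$ for small $w$, and $\|e^{tK}\|_{H^1\to H^2}\ls(1+t^{-1/2})e^{3\omega t/2}$. Duhamel's formula and a continuity argument give
\[
\|w(t)-e^{tK}w(0)\|_{H^2}\ls\delta^2e^{2\omega(t-t_1)}\qquad(t\le t_1),
\]
uniformly in $t_1$. So $\|\mathcal O(w(t_1))\|_{H^{-2}}\ge c_0\delta/8$ for a fixed small $\delta$.

Finally, $\mathcal O$ is gauge invariant, and $\|\mathcal O(w)\|_{H^{-2}}\ls\|w\|_{H^1}$ on the unit ball of $H^1$. Hence $d(t_1)\gs\delta$, while $\|w(0)\|_{H^2}\le\delta e^{-\omega t_1}$ is arbitrarily small.
\end{proof}

\section{Lattices of small amplitude: Proof of Theorem \ref{thm:3}}\label{sec:small}

\subsection{The branch}

We rescale by $(\Psi,A)(t,x)\to\sqrt b\,(\psi,A)(bt,\sqrt b\,x)$. The average field becomes $1$, and $\kappa^2(1-\rho)$ is replaced by $\lambda-\kappa^2\rho$, where $\lambda=\kappa^2/b$. The constants $\chi,\sigma,p,q$ do not change. A moving lattice solves
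\begin{equation}\label{prof}
\begin{gathered}
-(\n_A+\tfrac\chi2c)^2\psi+\big(\kappa^2\rho+i\chi\phi+\tfrac14\chi^2|c|^2-\lambda\big)\psi=0,\\
(\n+\sigma c)^\perp B-\sigma\n\phi+j=J .
\end{gathered}
\end{equation}
For a vector $a$ write $a_\C=a_1+ia_2$. Let $\fa_A=(\n_A+\frac\chi2c)_\C$. Then
\begin{equation}\label{j}
j_\C=\tfrac12\big((\n+\chi c)^\perp\rho\big)_\C-i\bar\psi\,\fa_A\psi .
\end{equation}

Put $A^0=x^\perp/2$, $D=\n_{A^0}+\frac\chi2c$, $\fa=D_1+iD_2$ and $\fa^+=-D_1+iD_2$. Then $-D^2-1=\fa^+\fa$ and $[\fa,\fa^+]=2$. The operator $\fa$ is the usual annihilation operator of the potential $A^0+\frac\chi2c^\perp$. On gauge-periodic functions its null space is therefore spanned by a theta function $\psi_0$, with one simple zero per cell. We normalize $\rho_0=|\psi_0|^2$ by $\lan\rho_0\ran=1$. Its Fourier coefficients then satisfy $|\hat\rho_0(l)|=e^{-|l|^2/4}$ (see \cite{ST}).

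The operator $\fa^+\fa$ is not self-adjoint, but it is sectorial with compact resolvent. The ladder argument shows that its spectrum is $\{0,2,4,\dots\}$. In particular $\fa\fa^+$ is invertible, so $0$ is an algebraically simple eigenvalue. Its Riesz projection is $f\mapsto P(f)\psi_0$, where $P(\psi_0)=1$ and $P\circ\fa^+=0$. Consequently
\begin{equation}\label{P}
P(D_i\psi_0)=0,\quad P(D_1^2\psi_0)=-\tfrac12,\quad P(D_1D_2\psi_0)=-\tfrac i2,\quad P(e^{s\cdot D}\psi_0)=e^{-|s|^2/4}.
\end{equation}

\begin{lemma}\label{lem:branch}
For $c$ in a bounded set and small $\e$, equations \eqref{prof} have a solution with
\begin{gather*}
\psi=\e\psi_0+O(\e^3),\qquad A=A^0+\e^2A^{(2)}+O(\e^4),\qquad\phi-\lan\phi\ran=\e^2\phi^{(2)}+O(\e^4),\\
\lambda-1-\tfrac14\chi^2|c|^2-i\chi\lan\phi\ran=\tfrac12\fg\e^2+O(\e^4),\qquad J=\sigma c^\perp+\lan j\ran .
\end{gather*}
The quantities $\psi/\e,A,\phi,\lambda$ are analytic in $\e^2$, $c$ and the lattice shape. The coefficient $\fg$ is
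\begin{equation}\label{g}
\fg=2\kappa^2+\sum_{l\ne0}\hat\rho_0(l)P(e^{il\cdot x}\psi_0)\Big[\mu+(\nu-1)\frac{i\chi c^\perp\cdot l-\sigma c\cdot l}{\sigma c\cdot l+i|l|^2}\Big].
\end{equation}
For $c=0$ it equals $1+\mu\lan\rho_0^2\ran$.
\end{lemma}

\begin{proof}
Write $\psi=\e\hat\psi$ with $P(\hat\psi)=1$. Write $A=A^0+\e^2a$, with $a$ periodic, divergence free and of mean zero, and $\phi=\lan\phi\ran+\e^2\phi'$. Put $\zeta=\lambda-1-\frac14\chi^2|c|^2-i\chi\lan\phi\ran$. The mean of the second equation in \eqref{prof} defines $J$.

At $\e=0$ the first equation is $\fa^+\fa\hat\psi=\zeta\hat\psi$. It has the nondegenerate solution $(\hat\psi,\zeta)=(\psi_0,0)$. The rest of the second equation is an invertible linear system for $(a,\phi')$. By \eqref{j}, its solution $(A^{(2)},\phi^{(2)})$ is given, with $B^{(2)}=\curl A^{(2)}$, by
\[
\hat B^{(2)}(l)=-\frac{\chi c\cdot l+i|l|^2}{2(\sigma c\cdot l+i|l|^2)}\hat\rho_0(l),\qquad
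\hat\phi^{(2)}(l)=\frac{(\nu-1)\,c^\perp\cdot l}{2(\sigma c\cdot l+i|l|^2)}\hat\rho_0(l).
\]
The derivative of the full system is triangular, so the implicit function theorem applies.

We have $-(\n_A+\frac\chi2c)^2=\fa_A^+\fa_A+B$, with $\fa_A^+$ defined like $\fa^+$. The first variation of $\fa_A^+\fa_A$, applied to $\psi_0$, is annihilated by $P$. So applying $P$ to the first equation gives
\begin{equation}\label{g2}
\fg=2P\big((\kappa^2\rho_0+B^{(2)}+i\chi\phi^{(2)})\psi_0\big),
\end{equation}
which is \eqref{g}.
\end{proof}

For fixed $\lambda>1$ and a fixed direction of $c$, solve the equation for $\lambda$ for the speed. This gives $|c|=\frac2\chi\sqrt{\lambda-1}+O(\e^2)$. Undoing the scaling, we obtain the branch of Theorem \ref{thm:3}. Its zeros are isolated, so Lemma \ref{lem:inst} applies to it.

\subsection{The reduced system}

Choose the axes so that the velocity is $ce_1$ with $c\ge0$. Take the momentum $k=\e\sk e_1$, with $\sk\ne0$ fixed. Let $n=\Re(\bar\psi\xi)$ and $\varphi=\cG w$, and let $j'$ be the linearized current. The equation $\dot w=Kw$ reads
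\begin{align}
\chi\dot\xi&=-H\xi-2i\alpha\cdot(\n_A+\tfrac\chi2ce_1)\psi-(i\divv\alpha+i\chi\varphi+2\kappa^2n)\psi,\label{xi}\\
\sigma\dot\alpha&=(\n+\sigma ce_1)^\perp\curl\alpha-\sigma\n\varphi+j',\label{al}
\end{align}
where $H$ is the operator acting on $\psi$ in \eqref{prof}.

At $\e=0$ the eigenvalue $0$ of $K_k$ is isolated and semisimple, of multiplicity four. So for small $\e$ there is a four dimensional invariant subspace, which is analytic in $(\e,c)$. As coordinates on it we use $\zeta=P(e^{-ik\cdot x}\xi)$, the corresponding coordinate $\bar\zeta$ of $\bar\xi$, and $a=\lan e^{-ik\cdot x}\alpha\ran$. Put $r=(\zeta+\bar\zeta)/2$.

\begin{lemma}\label{lem:red}
On this subspace $\dot\zeta$, $\dot{\bar\zeta}$ and $\dot a_1$ are $O(\e^2)$, and
\begin{equation}\label{red}
\begin{aligned}
\chi\dot r&=-\e^2\big(i\sk a_2+(\Re\fg)\,r\big)+O(\e^3),\\
\sigma\dot a_2&=i\e\sk(\sigma c+i\e\sk)a_2+\e(\chi c+i\e\sk)\big[r+\tfrac12\e\chi c\,(i\sk r+a_2)\big]+O(\e^3).
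\end{aligned}
\end{equation}
The remainders are linear in the four coordinates and uniform for bounded $c$.
\end{lemma}

\begin{proof}
Let $u=i\sk\zeta e_1-ia$. At order $\e$, the source in \eqref{xi} is $2u\cdot D\psi_0$, which lies in the eigenspace $\fa^+\fa=2$. The oscillating source in \eqref{al} is $2r$ times the source of $(A^{(2)},\phi^{(2)})$. So on the invariant subspace, omitting the factor $e^{ik\cdot x}$ and errors $O(\e^2)$,
\[
\xi=\zeta\psi_0+\e\,u\cdot D\psi_0,\qquad\alpha=a+\e(2rA^{(2)}+\n\gamma),\qquad\varphi=\e(2r\phi^{(2)}+\varphi_0),
\]
with $\gamma$ periodic and $\varphi_0$ constant.

Insert these into \eqref{xi} and apply $P$. The terms of order $\e$ vanish. Those of order $\e^2$ are as follows.
\begin{itemize}
\item By \eqref{P}, the terms containing $\sk$ add up to $-\sk^2\zeta+2i\sk P(D_1\,u\cdot D\psi_0)+\sk a_1=-i\sk a_2$.
\item The other terms proportional to $\zeta$ cancel, because $H\psi=0$.
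\item The terms containing $\gamma$ add up to $P(\fa^+\fa(i\gamma\psi_0))=0$.
\item By \eqref{g2}, the terms containing $r$ give $-\fg r$.
\end{itemize}
Thus $\chi\dot\zeta=-\e^2(i\sk a_2+\fg r+i\chi\varphi_0)+O(\e^3)$. The equation for $\bar\xi$ gives in the same way $\chi\dot{\bar\zeta}=-\e^2(i\sk a_2+\bar\fg r-i\chi\varphi_0)+O(\e^3)$. Adding these proves the first line of \eqref{red}.

Next, $\fa_A\psi=O(\e^3)$. Since $\fa(u\cdot D\psi_0)=-u_\C\psi_0$, we also have $\fa_A\xi-i\alpha_\C\psi=O(\e^2)$. So \eqref{j} gives
\[
j'=(\n+\chi ce_1)^\perp n+O(\e^3).
\]
Formula \eqref{j} also gives $\lan\bar\psi_0D\psi_0\ran=\frac12\chi c\,(1,i)$. Hence
\[
\lan e^{-ik\cdot x}n\ran=\e\big[r+\tfrac12\e\chi c\,(i\sk r+a_2)\big]+O(\e^3).
\]
Averaging \eqref{al} against $e^{-ik\cdot x}$ proves the remaining claims.
\end{proof}

\subsection{Unstable eigenvalues}

Let $\lambda>1$ be fixed. The matrix of $K_k$ on the invariant subspace is $\e\mathsf A_1+\e^2\mathsf A_2+O(\e^3)$. By Lemma \ref{lem:red}, the only nonzero row of $\mathsf A_1$ is $\dot a_2=c(i\sk a_2+\nu r)$. So $\mathsf A_1$ has the simple eigenvalue $ic\sk$ and a three dimensional null space.

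For the simple eigenvalue, the right eigenvector is the $a_2$ axis and the left eigenvector is $a_2+\nu r/(i\sk)$. Perturbation theory and \eqref{red} give the eigenvalue
\begin{equation}\label{L1}
\Lambda_1=i\e c\sk+\frac{\e^2}\sigma\Big(\frac{\chi^2c^2}2-1-\sk^2\Big)+O(\e^3).
\end{equation}
On the null space, $i\sk a_2=-\nu r$. So $r$ is a left eigenvector of the compression of $\mathsf A_2$ to this space, and there is an eigenvalue
\begin{equation}\label{L2}
\Lambda_2=\frac{\e^2}\chi(\nu-\Re\fg)+o(\e^2).
\end{equation}

\paragraph{Proof of (a).} We have $\frac12\chi^2c^2-1=2\lambda-3+O(\e^2)$. If $\lambda>\frac32$, then $\Re\Lambda_1>0$ for a small fixed $\sk$ and all small $\e$. Apply Lemma \ref{lem:inst}.

\paragraph{Proof of (b).} By (a) we may assume $\lambda\le\frac32$, so that $\chi c\le\sqrt2$ at $\e=0$. For $s\in\cL$ and $l=s^\perp$, gauge periodicity says that $e^{s\cdot\n_{A^0}}$ acts as $e^{il\cdot x}$ times a constant of modulus one. By \eqref{P},
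\[
|P(e^{il\cdot x}\psi_0)|=e^{-|l|^2/4-\chi cs_1/2}.
\]
The function $\cosh\sqrt x$ is convex. So the average of $e^{-\chi cs_1/2}$ over a hexagon of vectors $s$ is at most $\frac12(1+\cosh(|l|/\sqrt2))$. Therefore
\[
\sum_{l\ne0}|\hat\rho_0(l)P(e^{il\cdot x}\psi_0)|\le\frac12\sum_{l\ne0}e^{-|l|^2/2}\big(1+\cosh(|l|/\sqrt2)\big)<0.36 .
\]
Since $\nu>1$ and $|l|>2.69$, the fraction in \eqref{g} has modulus at most $\chi c/|l|<0.53$. The hypothesis says that $\mu\le(\nu-1)/2$. Hence
\[
|\fg|\le1+1.36\mu+0.2(\nu-1)\le1+0.88(\nu-1)<\nu .
\]
So $\Re\Lambda_2>0$, and Lemma \ref{lem:inst} applies.

\paragraph{Proof of (c).} Put $c=\frac2\chi\iota\sqrt{\lambda-1}$ and let $\lambda\to1$. By Lemma \ref{lem:branch}, there is a solution with $\e^2\sim2(1-\iota^2)(\lambda-1)/g$. So $c/\e\to C$, where $\chi^2C^2=2g\iota^2/(1-\iota^2)$.

Now $\mathsf A_1=O(\e)$, and the reduced matrix divided by $\e^2$ has a limit. By \eqref{red}, two rows of the limit form a closed system. With $f=i\sk a_2$, its eigenvalue problem is
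\[
\chi\Lambda r=-(f+gr),\qquad\sigma\Lambda f=iC\sk(\sigma f+\chi r)-\sk^2(f+r).
\]
The root that vanishes at $\sk=0$ is
\[
\Lambda=iC\sk\Big(1-\frac\nu g\Big)-\frac{\sk^2}{\sigma g^2}\Big[g(g-1)-\frac{2(\nu-g)\iota^2}{1-\iota^2}\Big]+O(\sk^3).
\]
The bracket is negative exactly under the stated condition on $\iota$. Fix a small $\sk$, take $\lambda$ close to $1$, and apply Lemma \ref{lem:inst}. This completes the proof of Theorem \ref{thm:3}. \qed

\section{The mobility near the second critical field: Proof of Theorem \ref{thm:2}}\label{sec:mob}

The Abrikosov lattices are the solutions of Lemma \ref{lem:branch} with $c=0$, where we place the zero of $\psi_0$ at the origin. By uniqueness they inherit the symmetries of $\cL$. Linear stability of the triangular one is Proposition \ref{prop:static}. It remains to compute $p$ and $q$.

At rest $j=-\n^\perp B$, so $\Gamma^*GTe=(\chi-\sigma)\,e\cdot j$. Put $\Theta_{ii'}=\Re\lan\overline{\n_{A,i}\psi}\,\n_{A,i'}\psi\ran$. Carrying out the minimization in \eqref{drag} gives
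\begin{equation}\label{eta}
e\cdot\eta e=\chi\,e\cdot\Theta e+\sigma\lan B^2\ran|e|^2-(\chi-\sigma)^2\big\lan(e\cdot j)\,h^{-1}(e\cdot j)\big\ran .
\end{equation}
The current is odd, and on odd functions $h^{-1}$ is analytic up to $\e=0$. So the expansions below may be differentiated in $\lambda$ and in the shape.

\paragraph{Dilation.} For the triangular lattice, $\eta=\sigma+\frac12\chi\e^2+O(\e^4)$ and $\e^2=2(\lambda-1)/g+O((\lambda-1)^2)$. In the original units this says
\[
1/m_0=\sigma b+\chi(\kappa^2-b)/g+O\big((\kappa^2-b)^2\big).
\]
Since $p=-b\,\p_b\log m_0$, we get
\begin{equation}\label{p}
p=1-\nu/g+O(\e^2).
\end{equation}

\paragraph{Shear.} Take $F=\diag(e^s,e^{-s})$ at fixed $\lambda$. For $l\in\cL^*\setminus\{0\}$ let $Q=|l|^2/2$, and let $\theta$ be the polar angle of $l$. Under the deformation,
\[
\p_sQ=-2Q\cos2\theta,\qquad\p_s^2Q=4Q,\qquad\p_s\cos2\theta=-2\sin^22\theta .
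\]
Let $\beta(s)=\lan\rho_0^2\ran=\sum_le^{-Q}$. At $s=0$, sixfold symmetry and $M_1=\beta/2$ give
\begin{equation}\label{sums}
\beta''(0)=2(M_2-\beta),\qquad\p_s\sum_{l\ne0}e^{-Q}\cos2\theta=\sum_{l\ne0}e^{-Q}(Q-1)=1-\frac\beta2 .
\end{equation}

Let $\mathsf e$ be the average of $\frac12(|\n_A\psi|^2+B^2-\lambda\rho+\frac{\kappa^2}2\rho^2)$. The lattice is a critical point, so $\p_\lambda\mathsf e=-\frac12\lan\rho\ran$. Pulling back by $F$ shows likewise that $\p_s\mathsf e=\Theta_{22}-\Theta_{11}$. The first identity gives
\[
\mathsf e=\frac12-\frac{(\lambda-1)^2}{2(1+\mu\beta(s))}+O\big((\lambda-1)^3\big),
\]
and the second then gives $\Theta_{11}-\Theta_{22}=-\frac18\e^4\mu\beta'(s)+O(\e^6)$.

By \eqref{j}, $j=\frac12\e^2\n^\perp\rho_0+O(\e^4)$. So the last term of \eqref{eta} contributes
\[
\frac{(\chi-\sigma)^2\e^4}{4\sigma}\sum_{l\ne0}e^{-Q}\cos2\theta+O(\e^6)
\]
to $\eta_{11}-\eta_{22}$. By \eqref{pq}, $4q=-\p_s(\eta_{11}-\eta_{22})/\eta_{11}$ at $s=0$. With \eqref{sums} we obtain
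\begin{equation}\label{q}
q=\frac{\e^4}{16}\Big(1-\frac\beta2\Big)\big[\beta_*\mu\nu-(\nu-1)^2\big]+O(\e^6).
\end{equation}
By \eqref{p} and \eqref{q}, for small $\e$ the number $q(p-q)$ has the sign of $(\nu-\nu_-)(\nu-g)(\nu-\nu_+)$, when this product is not zero. Theorem \ref{thm:2} now follows from Theorem \ref{thm:1}. \qed

\begin{remark}
For $\chi=\sigma$ the criterion is thermodynamic at every field. Let $\mathsf e(b,s)$ be the average energy in the original units. Dilation gives $b\,\p_b\mathsf e=\frac12\tr\Theta+\lan B^2\ran$, so $1/m_0=\sigma\p_b\mathsf e$ by \eqref{eta}. It follows that $p$ and $q$ are the bulk modulus $b^2\p_b^2\mathsf e$ and the shear modulus $\frac14\p_s^2\mathsf e$, each divided by $b\,\p_b\mathsf e$. When both moduli are positive, $q(p-q)>0$ says that the vortex lattice has a positive Poisson ratio.
\end{remark}

\appendix

\section{The Hessian of the lattice at rest}

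Let $c=0$ and let the lattice be triangular. Let $\psi_k$ be the normalized projection of $e^{ik\cdot x}\psi_0$ to $\Null\fa$. It is a magnetic translate of $\psi_0$, and $\lan e^{-ik\cdot x}\bar\psi_0\psi_k\ran=e^{-|k|^2/4}$. Put
\[
a_k=2\lan\rho_0|\psi_k|^2\ran-\beta,\qquad b_k=\lan\bar\psi_0^2\psi_k\psi_{-k}\ran,\qquad\gamma_k=a_k-|b_k| .
\]
The function $\gamma_k$ was introduced in \cite{ST}. Appendix \ref{app:gam} shows that
\begin{equation}\label{gam}
\gamma_k\gs|k|^4\quad\text{on }\Omega^*,\qquad b_k=\beta e^{-|k|^2/2}+O(|k|^6).
\end{equation}

\begin{proposition}\label{prop:static}
For $\mu>0$ and small $\e>0$, conditions (S1) and (S2) hold.
\end{proposition}

\begin{proof}
The identity $|\n_A\psi|^2=|\fa_A\psi|^2+B\rho+\curl j$ gives
\[
\lan w,Lw\ran=\|\fa_A\xi-i\alpha_\C\psi\|^2+\|\curl\alpha+\Re\bar\psi\xi\|^2+\e^2V(w),
\]
\[
\e^2V(w)=\big\lan\mu(\Re\bar\psi\xi)^2+(B+\kappa^2\rho-\lambda)|\xi|^2+2\Im(\overline{\fa_A\psi}\,\alpha_\C\xi)\big\ran .
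\]
We extend these to Hermitian forms on Bloch waves. By Lemma \ref{lem:branch},
\begin{equation}\label{res}
\fa_A\psi=O(\e^3),\qquad B+\kappa^2\rho-\lambda=\tfrac12\mu\e^2(\rho_0-\beta)+O(\e^4).
\end{equation}

\emph{Coordinates.} Write $\alpha=\e^{-1}se^{ik\cdot x}+\alpha'$, where $s\in\C^2$ and $\alpha'$ has only the frequencies $k+l$ with $l\ne0$. Put
\[
r=\e^{-1}\lan e^{-ik\cdot x}\Re\bar\psi\xi\ran,\qquad\theta=\e^{-1}\lan e^{-ik\cdot x}\Im\bar\psi\xi\ran .
\]
By adding a gauge mode we can arrange $\divv\alpha'=0$. By adding a multiple of $\Gamma e^{ik\cdot x}$ we can then arrange $\theta=0$.

Let $d$ be the pair consisting of $\fa_A\xi-i\alpha_\C\psi$ and the part of $\curl\alpha+\Re\bar\psi\xi$ with frequencies other than $k$. Then
\begin{equation}\label{form}
\lan w,Lw\ran=\|d\|^2+\e^2\big|r+i\e^{-2}k^\perp\cdot s\big|^2+\e^2V(w).
\end{equation}
Use $(\xi,s,\curl\alpha')\in H^1\times\C^2\times L^2$ as variables. By \eqref{res}, $V$ and $(d,r,\theta,s)$ depend smoothly on $(k,\e)$, including at $\e=0$.

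At $\e=0$ the map to $(d,r,\theta,s)$ is an isomorphism. Indeed $\fa$ is onto, and on its null space, where $\xi=u\psi_k$ and $\bar\xi=u'\overline{\psi_{-k}}$,
\begin{equation}\label{uv}
r=\tfrac12e^{-|k|^2/4}(u+u'),\qquad\theta=\tfrac1{2i}e^{-|k|^2/4}(u-u').
\end{equation}
So for small $\e$, uniformly in $k\in\Omega^*$, we may use $(d,r,s)$ as coordinates on the slice $\theta=0$. Completing the square in $d$ gives
\begin{equation}\label{schur}
\lan w,Lw\ran\ge\tfrac12\|d-d_*(r,s)\|^2+\e^2\big|r+i\e^{-2}k^\perp\cdot s\big|^2+\e^2\cV_{k,\e}(r,s),
\end{equation}
with equality at $d=d_*$. Here $d_*$ is linear, and the Hermitian form $\cV_{k,\e}$ is smooth in $(k,\e)$. At $\e=0$ it is the restriction of $V$ to $d=0$.

\emph{Translation invariance.} At $k=0$ the translation modes, moved into the slice, are null vectors of $L$ with $r=0$ and $s$ arbitrary. So the $rs$ and $ss$ blocks of $\cV_{0,\e}$ vanish. By the symmetry $x\to-x$, the $ss$ block is even in $k$. Put $\mathcal N=|r|^2+|k|^2|s|^2$. Taylor's formula gives
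\begin{equation}\label{ward}
|\cV_{k,0}|\ls\mathcal N,\qquad|\cV_{k,\e}-\cV_{k,0}|\ls\e\mathcal N .
\end{equation}

\emph{Gauge invariance.} Let $w$ have $d=0$, $\theta=0$ and $s=-ik\theta_0$. Put $w'=w+\e^{-1}\theta_0\Gamma e^{ik\cdot x}$. Then $w'$ has the same $r$, has $s=0$, and by \eqref{res} has $d=O(\e^2)$. The form \eqref{form} takes the same value on $w$ and $w'$, so $V(w)=V(w')+O(\e^2)$.

As $\e\to0$, $w'$ tends to the element of $\Null\fa$ with coordinates $(r,\theta_0)$ in \eqref{uv}. Evaluating $V$ on it gives
\begin{align*}
\frac4\mu\cV_{k,0}(r,-ik\theta_0)&=a_k(|u|^2+|u'|^2)+2\Re(b_ku\bar u')\\
&=\gamma_k(|u|^2+|u'|^2)+|b_k|\,\big|e^{i\arg b_k}u+u'\big|^2 .
\end{align*}
By \eqref{gam} and \eqref{uv}, this is $\gs|r|^2+|k|^4|\theta_0|^2$. In other words, $\cV_{k,0}\gs\mathcal N$ when $k^\perp\cdot s=0$.

\emph{Conclusion.} With \eqref{ward} it follows that $\cV_{k,\e}\ge c_1\mathcal N-C_1|k^\perp\cdot s|^2$ for small $\e$, with $c_1>0$. Also
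\[
|k^\perp\cdot s|^2\le2\e^4\big(|r|^2+|r+i\e^{-2}k^\perp\cdot s|^2\big).
\]
So \eqref{schur} yields, on the slice,
\[
\lan w,Lw\ran\gs\|d-d_*(r,s)\|^2+\e^2(|r|^2+|k|^2|s|^2).
\]
For fixed $\e$ this gives (S2). At $k=0$ it shows that the null space in the slice has dimension two, which is (S1).
\end{proof}

\section{The function $\gamma_k$}\label{app:gam}

Positivity of $\gamma_k$ was found numerically in \cite{ST}. The quartic behavior at $k=0$ appears also in \cite{GST,Ch}. For completeness we give a short direct proof of \eqref{gam}.

Parseval's identity gives the theta series (compare \cite{ST})
\[
a_k=2\sum_le^{-|k+l|^2/2}-\beta,\qquad b_k=\sum_le^{-|k+l|^2/2\pm il^\perp\cdot k}.
\]
The choice of sign only conjugates $b_k$. Let $s=|k|^2/2$. Let $\vartheta$ and $\theta$ be the angles of $k$ and $l$, measured from a shortest vector of $\cL^*$. The values of $|l|^2/2$ are $\frac{2\pi}{\sqrt3}\cdot(1,3,4,7,\dots)$, with multiplicities $6,6,6,12,\dots$. This gives
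\[
M_2=2.112\ldots,\qquad M_3=7.767\ldots,\qquad M_4>29,
\]
\[
M_3':=\sum_l(|l|^2/2)^3e^{-|l|^2/2}\cos6\theta=7.47\ldots.
\]
On $\Omega^*$ we have $s\le1.21$. If $\cos6\vartheta\ge0$, then $s\le\pi/(2\sqrt3\cos^2\frac\pi{12})<1$.

We have $e^sa_k=2\sum_le^{-|l|^2/2}\cosh(l\cdot k)-\beta e^s$. The averages of $\cos^2,\cos^4,\cos^6,\cos^8$ over a hexagon at angle $x$ are
\[
\frac12,\qquad\frac38,\qquad\frac{10+\cos6x}{32},\qquad\frac{35+8\cos6x}{128}.
\]
Keeping five terms of the series of $\cosh$, we get
\[
e^sa_k\ge\beta+\frac{M_2-\beta}2s^2+\frac{10M_3+M_3'\cos6\vartheta}{180}s^3+0.07s^4-\beta\Big(e^s-1-s-\frac{s^2}2\Big).
\]

In complex notation, $e^sb_k=\sum_le^{-|l|^2/2}e^{-\bar lk}$ up to conjugation. Only powers divisible by six survive, so
\[
e^sb_k=\beta+\tfrac4{45}M_3's^3e^{\pm6i\vartheta}+R,\qquad|R|\le\sum_{n\ge2}\frac{(4s)^{3n}M_{3n}}{(6n)!}\le0.006s^6 .
\]
This proves the second part of \eqref{gam}. Note that $\frac4{45}M_3'<0.665$.

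If $\cos6\vartheta\ge0$, then $s<1$ and $e^s|b_k|\le\beta+0.671s^3$. Hence
\[
e^s\gamma_k\ge s^2\big[0.476+(0.431-0.254-0.671)s+0.07s^2\big]\ge0.05s^2 .
\]
If $\cos6\vartheta<0$, then $e^s|b_k|\le\beta+\big(\frac{0.665^2}{2\beta}+0.006\big)s^6\le\beta+0.35s^3$. Hence
\[
e^s\gamma_k\ge s^2\big[0.476+(0.388-0.27-0.35)s\big]\ge0.19s^2 .
\]
This proves the first part of \eqref{gam}. \qed

\begin{thebibliography}{JNRZ}
\bibitem[Abr]{Abr} A.~A. Abrikosov, On the magnetic properties of superconductors of the second group, Sov. Phys. JETP 5 (1957), 1174.
\bibitem[CM]{CM} C. Caroli and K. Maki, Phys. Rev. 164 (1967), 591.
\bibitem[Ch]{Ch} Q. Cheng, The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability, arXiv:2612.12459.
\bibitem[DS]{DS} G. Di Fratta and V.~V. Slastikov, The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates, arXiv:2611.17543.
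\bibitem[GE]{GE} L.~P. Gorkov and G.~M. Eliashberg, Sov. Phys. JETP 27 (1968), 328.
\bibitem[GK]{GK} L.~P. Gorkov and N.~B. Kopnin, Vortex motion and resistivity of type-II superconductors in a magnetic field, Sov. Phys. Usp. 18 (1975), 496.
\bibitem[GST]{GST} P. Germain, V. Schwinte and L. Thomann, On the stability of the Abrikosov lattice in the lowest Landau level, arXiv:2404.06085.
\bibitem[H]{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem[JNRZ]{JNRZ} M. Johnson, P. Noble, L.~M. Rodrigues and K. Zumbrun, Nonlocalized modulation of periodic reaction diffusion waves: nonlinear stability, arXiv:1105.5040.
\bibitem[LMR]{LMR} D. Li, A.~M. Malkin and B. Rosenstein, Structure and orientation of the moving vortex lattice in clean type-II superconductors, arXiv:cond-mat/0411097.
\bibitem[LO]{LO} A.~I. Larkin and Yu.~N. Ovchinnikov, Sov. Phys. JETP 41 (1976), 960.
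\bibitem[LR]{LR} R. Lahiri and S. Ramaswamy, Are steadily moving crystals unstable?, Phys. Rev. Lett. 79 (1997), 1150.
\bibitem[MR]{MR} B. Melinand and L.~M. Rodrigues, Phase sinks and sources around two-dimensional periodic-wave solutions of reaction-diffusion-advection systems, arXiv:2408.14869.
\bibitem[OA]{OA} OpenAI, An atomic certificate for triangular-lattice universal optimality, preprint, 2026, github.com/openai/math.
\bibitem[RW]{RW} L.~M. Rodrigues and A. Wheeler, Nonlinear stability of two-dimensional periodic waves in parabolic systems with conservation laws, arXiv:2508.04023.
\bibitem[Sch]{Sch} A. Schmid, Phys. Kondens. Materie 5 (1966), 302.
\bibitem[SR]{SR} R.~A. Simha and S. Ramaswamy, Travelling waves in a drifting flux lattice, Phys. Rev. Lett. 83 (1999), 3285.
\bibitem[ST]{ST} I.~M. Sigal and T. Tzaneteas, On stability of Abrikosov vortex lattices, arXiv:1308.5446.
\bibitem[TH]{TH} R.~S. Thompson and C.-R. Hu, Dynamic structure of vortices in superconductors, Phys. Rev. Lett. 27 (1971), 1352.
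\bibitem[TS]{TS} T. Tzaneteas and I.~M. Sigal, On Abrikosov lattice solutions of the Ginzburg--Landau equations, arXiv:1112.1897.
\bibitem[W]{W} G.~B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, 1974.
\end{thebibliography}

\end{document}
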